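\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\text{-var}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1 Step:}}}

\begin{document}

\title{The Length of Geodesic Approximations to Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic approximation of order $N$ to a rough path in $\R^d$ is the shortest path with the same iterated integrals up to order $N$. We determine how fast its length grows with $N$. The optimal constant in the ball-box theorem for the free nilpotent group of step $N$ is $d^{N/2+o(N)}$. For $p$-rough paths the length is at most $d^{(1-1/p)N/2+o(N)}$, and the exponent is sharp for every $p$.

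For fractional Brownian motion with Hurst parameter $H>1/4$ the length is almost surely $d^{(1-H)N/2+o(N)}$, which is $d^{N/4+o(N)}$ in the Brownian case. We also show that these geodesics do not converge: their diameter grows at the same exponential rate. On linear equations with coefficients of bounded norm, the worst error of the geodesic scheme grows doubly exponentially in $N$, while that of the Euler scheme tends to zero.
\end{abstract}

\section*{Introduction}

Let $\mathbf{x}$ be a rough path over $\R^d$ on $[0,1]$, and let $S_N(\mathbf{x})$ be its step-$N$ signature, the collection of its iterated integrals of order at most $N$. These data give two approximations to the solution of
\begin{equation*}
dy=V(y)\,d\mathbf{x}.
\end{equation*}
The Euler scheme inserts them into a Taylor formula. The geodesic scheme solves the ordinary differential equation driven by the shortest path with the same step-$N$ signature. Friz and Victoir \cite{FV08} introduced the second scheme in order to extend Davie's estimates \cite{Da} for the first to every order, and showed that both have the same order of accuracy in small time. The length of the shortest path is the Carnot--Carath\'eodory norm $\|S_N(\mathbf{x})\|$ in the free nilpotent group $G^N$. It is controlled through the ball-box theorem, or equivalence of homogeneous norms \cite{Mo,FV10}, whose usual proof by compactness says nothing about the role of $N$. How long, then, is the shortest path?

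For rectifiable paths the answer is known. Le Donne and Z\"ust \cite{LZ} deduced from the uniqueness theorem of Hambly and Lyons \cite{HL} that $\|S_N(x)\|$ increases to the length of the reduced path, and that the geodesics converge to this path. By recent work of Medwed \cite{Me} and Schell \cite{Sc}, this length can be read off from the sizes of the signature levels. Shortest paths have accordingly been proposed as a way of inverting truncated signatures \cite{PSS,RSP}. For rough paths much less is known. Medwed, Paycha and Schmeding \cite{MPS} observe that $\|S_N(\mathbf{x})\|$ grows at least like $\sqrt N$ for a pure area path. The tail asymptotics of Boedihardjo and Geng \cite{BG} give the same lower bound, along a subsequence, for Brownian motion. Both bounds come from the inequality $|g^N|\le\|g\|^N/N!$ for the top level $g^N$ of $g\in G^N$. We know of no stronger lower bound in the literature.

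The true growth is exponential, and we find the exponents. For $d\ge2$ and $p\geq1$,
\begin{equation}\label{i1}
\sup_{g\in G^N}\frac{\|g\|}{\max_k|g^k|^{1/k}}=d^{N/2+o(N)},\qquad
\sup_{\mathbf{x}}\frac{\|S_N(\mathbf{x})\|}{\|\mathbf{x}\|_{p\var}}=d^{(1-1/p)N/2+o(N)}.
\end{equation}
These are two cases of Theorem \ref{sharp}, in which length may be replaced by any $q$-variation. The worst case is also the typical one. For fractional Brownian motion $\mathbf{X}$ with Hurst parameter $H\in(1/4,1)$, Theorem \ref{fbm} gives
\begin{equation}\label{i2}
\lim_{N\to\infty}\frac1N\ln\|S_N(\mathbf{X})\|=\frac{1-H}{2}\ln d\qquad\text{almost surely.}
\end{equation}
Thus the geodesic is about as long as a polygonal interpolation of the path with $d^{N/2}$ vertices, roughly the square root of $\dim G^N$.

As a consequence, the picture of \cite{LZ} breaks down for these processes. Theorem \ref{unstable} shows that every path with the prescribed signature and nearly minimal length has diameter $d^{(1-H)N/2+o(N)}$. Inversion by shortest paths is therefore inconsistent for Brownian motion as $N\to\infty$. The same theorem shows that the geodesic scheme, unlike the Euler scheme, is unstable as its order grows.

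The upper bounds come from an extrapolation. We place the signature in a polynomial family $t\mapsto g(t)$ which consists of signatures of short paths for small real $t$ and stays under control on a large complex disc. We then recover the value at $t=1$ by Lagrange interpolation, carried out on paths. The lower bounds compare an entropy estimate for signatures of short paths with a bound on the concentration of the Gaussian signature. At a fixed level the log-signature is known to have a smooth density \cite{BFO}. We need a bound with the correct dependence on $N$, and obtain it from a single coefficient of a Jacobian determinant, using inequalities of Mahler \cite{Ma} and of Carbery and Wright \cite{CW}.

\begin{notation}
The dimension $d\ge2$ is fixed, and $[p]$ is the integer part of $p$. Constants $C$, and those implied by $O(\cdot)$, may depend on $d,p,q,H$ but never on $N$. They may change from line to line, unless they carry the number of a statement as an index. We assume that $N$ is large in terms of $d,p,q,H$, and we set
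\begin{equation*}
r=\lceil\sqrt N\rceil,\qquad \epsilon_N=\sqrt N\ln N .
\end{equation*}
\end{notation}

\section{Preliminaries: Homogeneous Norms}

Background for this section can be found in \cite[Chapters 7--9]{FV10} and \cite{Re}. Let $T^N=\bigoplus_{k=0}^N(\R^d)^{\otimes k}$, with the truncated tensor product written as juxtaposition. Words $w$ in the letters $1,\dots,d$ index an orthonormal basis. For $g\in T^N$ we write $g^k$ for its level $k$ and $g^w$ for its coefficients. The dilation $\delta_t$ multiplies level $k$ by $t^k$.

Let $L_k$ be the space of homogeneous Lie polynomials of degree $k$. By Witt's formula,
\begin{equation*}
D:=\dim L_N\ge d^N/(2N).
\end{equation*}
For a word $u=u_1\dots u_k$ put $\ad_u=\ad(e_{u_1})\cdots\ad(e_{u_k})$, and let $[ui]=\ad_u e_i$. The Dynkin--Specht--Wever formula reads
\begin{equation}\label{dsw}
z=\frac1n\sum_{|w|=n}z^w[w],\qquad z\in L_n .
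\end{equation}
The group of step-$N$ signatures is $G^N=\exp(L_1\oplus\dots\oplus L_N)$. Let $G^N_m$ be the normal subgroup on which the levels $1,\dots,m-1$ vanish. For $g,h\in G^N_m$,
\begin{equation}\label{add}
g^k=(\log g)^k\in L_k\quad\text{and}\quad (gh)^k=g^k+h^k\qquad(m\le k<2m).
\end{equation}

The \textit{box norm} is $\|g\|_\infty=\max_{1\le k\le N}|g^k|^{1/k}$. It is subadditive, because $\sum_i a^ib^{k-i}\le(a+b)^k$. It is invariant under inversion, which reverses words and changes signs. We also use the submultiplicative norms $|a|_\rho=\sum_k\rho^{-k}|a^k|$ on $T^N$. They satisfy
\begin{equation}\label{alg}
|g-1|_\rho\le2^{1-m}\qquad\text{if }g\in G^N_m\text{ and }\|g\|_\infty\le\rho/2 .
\end{equation}
All of this remains true after complexification.

A weak geometric $p$-rough path is a continuous path $\mathbf{x}:[0,1]\to G^{[p]}$ for which
\begin{equation*}
\|\mathbf{x}\|_{p\var}=\sup_{(t_i)}\Big(\sum_i\|\mathbf{x}_{t_i,t_{i+1}}\|_\infty^p\Big)^{1/p}<\infty .
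\end{equation*}
For a Lipschitz path $\gamma$, the symbol $\|\gamma\|_{p\var}$ refers to its lift $S_{[p]}(\gamma)$. For $p=1$ it is the length of $\gamma$.

\begin{theorem}[Lyons, \cite{Ly,FV10}]\label{lyons}
A weak geometric $p$-rough path has a unique lift $S_N(\mathbf{x})$ of finite $p$-variation to $G^N$, for every $N\ge[p]$. With $C=C(p)$,
\begin{equation*}
|S_N(\mathbf{x})^k_{s,t}|\le C^k\|\mathbf{x}\|^k_{p\var;[s,t]}\big/\Gamma(1+k/p).
\end{equation*}
\end{theorem}

Signatures without time indices are taken over $[0,1]$. The function $\|\mathbf{x}\|^p_{p\var;[s,t]}$ is continuous and superadditive. After a time change we therefore obtain a family $(g_{s,t})$ in $G^N$ which is \textit{multiplicative}, meaning $g_{s,t}g_{t,u}=g_{s,u}$, and satisfies
\begin{equation}\label{holder}
g_{0,1}=S_N(\mathbf{x}),\qquad\|g_{s,t}\|_\infty\le C\|\mathbf{x}\|_{p\var}\,(t-s)^{1/p}.
\end{equation}

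\begin{definition}
For $g\in G^N$ and $1\le q<\infty$ let
\begin{equation*}
\|g\|_q=\inf\{\|\gamma\|_{q\var}:\gamma\text{ Lipschitz},\ S_N(\gamma)=g\}.
\end{equation*}
For $z\in L_n$ let $\nu_q(z)$ be the norm $\|\exp z\|_q$ computed in $G^n$.
\end{definition}

Then $\|g\|=\|g\|_1$ is the Carnot--Carath\'eodory norm. It dominates $\|g\|_q$ and $\|g\|_\infty$, and its infimum is attained by a path which we call a \textit{geodesic} for $g$. Closely related $q$-variation norms are studied in \cite{MPS}.

\begin{lemma}\label{norms}
(i) The norm $\|\cdot\|_q$ is subadditive and invariant under inversion, and $\|\delta_tg\|_q=|t|\,\|g\|_q$ for real $t$.\newline
(ii) The function $\nu_q$ is subadditive on $L_n$, and $\nu_q(\lambda z)=|\lambda|^{1/n}\nu_q(z)$.\newline
(iii) If $g_1,\dots,g_k\in G^N_m$ and $q<m\le N$, then $\|g_1\cdots g_k\|_q\le2k^{1/q}\max_i\|g_i\|_q$.
\end{lemma}

\begin{proof}
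For (i), concatenate, reverse and rescale paths. Subadditivity follows from Minkowski's inequality, after splitting the one interval of a dissection that contains the junction. Part (ii) follows because $L_n$ is central in step $n$.

For (iii), concatenate paths $\gamma_i$ with signatures $g_i$. Each has trivial step-$[q]$ signature. So the increment over an interval of a dissection is the product of at most two increments over parts of single paths $\gamma_i$, one at each end. The left parts do not overlap, so the $\ell^q$-norm of their increments is at most $(\sum_i\|\gamma_i\|^q_{q\var})^{1/q}$. The same holds for the right parts.
\end{proof}

\section{Preliminaries II: Separation of Homogeneous Components}

We shall need to perform linear algebra on paths at subexponential cost. The tool is a product of dilated copies of a path and of its reverse, with vanishing signed moments. Such products are familiar from the construction of splitting formulas of high order, see \cite{Su,MDK}.

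\begin{lemma}\label{cheb}
For $1\le n\le N$ there are real numbers $s_1,\dots,s_N,t_1,\dots,t_N$ of modulus at most $2N^2$ such that, for $1\le k\le N$, the sum $\sum_j(t_j^k-s_j^k)$ equals $1$ if $k=n$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $T$ be the Chebyshev polynomial of degree $N$, with roots $s_j\in(-1,1)$, and let $T^{[k]}$ be the polynomial part of $x^{-k}T(x)$. By Taylor's formula and Markov's inequality, $|T^{[k]}|\le\max|T^{(k)}|/k!\le N^{2k}$ on $[-1,1]$. Put $\varepsilon=N^{-2n}/2$ and
\begin{equation*}
P=\sum_{j\ge0}\frac{(-\varepsilon/n)^j}{j!}\,T^{[jn]} .
\end{equation*}
Then $|P-T|\le e^{1/2}-1<1$ on $[-1,1]$. So $P$ alternates in sign at the $N+1$ extreme points of $T$, and has $N$ roots $t_j\in(-1,1)$. The polynomials $P$ and $T$ have the same leading coefficient, and $x^NT^{[k]}(1/x)$ is the truncation of $x^{k+N}T(1/x)$ at degree $N$. Hence
\begin{equation*}
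\prod_j(1-t_jx)\equiv e^{-\varepsilon x^n/n}\prod_j(1-s_jx)\pmod{x^{N+1}}.
\end{equation*}
Taking logarithms shows that $\sum_j(t_j^k-s_j^k)$ equals $\varepsilon$ for $k=n$ and vanishes for all other $k\le N$. Now multiply all roots by $\varepsilon^{-1/n}\le2N^2$.
\end{proof}

\begin{lemma}\label{filter}
Let $m\le n<2m$, $n\le N$ and $g\in G^N_m$. Then
\begin{equation*}
\|\exp(g^n)\|_q\le(4N^3)^{[N/m]}\|g\|_q .
\end{equation*}
In particular $\|\exp z\|_q\le(4N^3)^{[N/n]}\nu_q(z)$ in $G^N$, for all $z\in L_n$.
\end{lemma}

\begin{proof}
With the numbers of Lemma \ref{cheb} define $\Phi(h)=\prod_j\delta_{t_j}h\,(\delta_{s_j}h)^{-1}$. Then $\|\Phi(h)\|_q\le4N^3\|h\|_q$. By (\ref{add}), $\log\Phi(g)$ equals $z:=g^n$ plus terms of degree at least $2m$.

Suppose that $\log h=z+v$, where $v$ has only terms of degree at least $k\ge2m$. Every non-zero bracket of dilates of $z+v$ involves $v$, and so has degree at least $k+m$. By the Campbell--Baker--Hausdorff formula, $\log\Phi(h)$ equals $z$ plus terms of degree at least $k+m$. After $[N/m]$ applications of $\Phi$ to $g$ we therefore reach $\exp z$.

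For the last claim, let $g\in G^N_n$ be the step-$N$ signature of a path which nearly attains $\nu_q(z)$.
\end{proof}

\begin{proposition}\label{coord}
There are polynomial maps $w_n:G^N_r\to L_n$, $r\le n\le N$, and a number $K=e^{O(\epsilon_N)}$ such that
\begin{equation*}
|w_n(g)|^{1/n}\le K\|g\|_\infty,\qquad\nu_q(w_n(g))\le K\|g\|_q,\qquad\|g\|_q\le K\max_n\nu_q(w_n(g)).
\end{equation*}
The first estimate also holds on the complexified group.
\end{proposition}

\begin{proof}
Let $m_i=2^ir$ and $g_0=g$. Given $g_i\in G^N_{m_i}$, set $w_n=g_i^n$ for those $n\le N$ with $m_i\le n<m_{i+1}$. Let $g_{i+1}=(\prod_n\exp w_n)^{-1}g_i$, the product being over the same $n$ in increasing order. By (\ref{add}), $g_{i+1}\in G^N_{m_{i+1}}$. The process ends after at most $\log_2N$ steps, with $g=\exp(w_r)\cdots\exp(w_N)$.

In step $i$ we have $\|\exp w_n\|_\infty=|w_n|^{1/n}\le\|g_i\|_\infty$. By Lemma \ref{filter} we also have $\nu_q(w_n)\le\|\exp w_n\|_q\le(4N^3)^{N/m_i}\|g_i\|_q$. Hence
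\begin{equation*}
\|g_{i+1}\|_\infty\le2N\|g_i\|_\infty,\qquad\|g_{i+1}\|_q\le2N(4N^3)^{N/m_i}\|g_i\|_q .
\end{equation*}
Since $\sum_iN/m_i\le2\sqrt N$, the first two estimates follow. For the third, $\|g\|_q\le\sum_n\|\exp w_n\|_q\le N(4N^3)^{N/r}\max_n\nu_q(w_n)$.
\end{proof}

\section{Ball-Box Estimates of High Order}

We begin with central elements. The textbook construction uses one nested commutator for each word, and gives a length of order $(2d)^n$. We save on this in two ways. The outer letters are shared between many words, and they are made much longer than the inner ones.

\begin{lemma}\label{top}
For $r\le n\le N$ and $z\in L_n$ we have $\nu_q(z)\le d^{n/(2q)}e^{O(\epsilon_N)}|z|^{1/n}$.
\end{lemma}

\begin{proof}
Let $\beta_n\ge1$ be the least constant such that $\nu_q(z)\le\beta_n|z|^{1/n}$ on $L_n$. A nested commutator of unit segments has signature $\exp[w]$ in $G^n$ and length at most $2^{n+1}$. So (\ref{dsw}) gives $\beta_n\le2(2d)^n$, which is enough for $n\le2r$.

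Let $n>2r$ and $|z|=1$. By (\ref{dsw}), $z=\sum_{|u|=r}\ad_uz_u$ with $z_u\in L_{n-r}$ and $|z_u|\le(2d)^{n-r}$. For $\ell>0$ and a word $v=v_1\dots v_k$ put $x_v=\exp(\ell e_{v_1})\cdots\exp(\ell e_{v_k})$, and write $\Ad(x)a=xax^{-1}$. In $T^n$ we have exactly
\begin{equation*}
\big(\Ad(x_{u_1})-1\big)\cdots\big(\Ad(x_{u_r})-1\big)z_u=\ell^r\ad_uz_u ,
\end{equation*}
since all other terms have degree above $n$. Expanding the products and summing over $u$ gives
\begin{equation*}
z=\sum_{|v|\le r}\Ad(x_v)y_v,\qquad y_v\in L_{n-r},\qquad|y_v|\le\ell^{-r}(2d)^n .
\end{equation*}
The summands commute because $2(n-r)>n$. Thus, in $G^n$,
\begin{equation*}
\exp z=\prod_{|v|\le r}x_v\exp(y_v)\,x_v^{-1}.
\end{equation*}
There are at most $2d^r$ factors, and all lie in $G^n_{n-r}$. Choose $\ell=\beta_{n-r}^{(n-r)/n}$. Lemma \ref{filter}, applied in $G^n$, gives
\begin{equation*}
\|\exp y_v\|_q\le4n^3\beta_{n-r}(2d)^2\ell^{-r/(n-r)}=4n^3(2d)^2\ell .
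\end{equation*}
Also $\|x_v\|_q\le r\ell$. By Lemma \ref{norms} (iii), $\beta_n\le CN^3d^{r/q}\ell$, that is,
\begin{equation*}
n\ln\beta_n\le(n-r)\ln\beta_{n-r}+n\Theta,\qquad\Theta=\frac rq\ln d+\ln(CN^3).
\end{equation*}
Iterate until the degree is at most $2r$, and use $\sum_{j\ge0}(n-jr)_+\le n+n^2/(2r)$. This yields
\begin{equation*}
\ln\beta_n\le O(r)+\Big(1+\frac n{2r}\Big)\Theta=\frac n{2q}\ln d+O(\epsilon_N).
\end{equation*}
\end{proof}

\begin{theorem}\label{ballbox}
For $1\le q<\infty$ and all $g\in G^N$,
\begin{equation*}
\|g\|_q\le d^{N/(2q)}e^{O(\epsilon_N)}\|g\|_\infty .
\end{equation*}
\end{theorem}

\begin{proof}
Let $K_N=\sup_{g\neq1}\|g\|/\|g\|_\infty$. It is at least $1$, and it is finite by equivalence of homogeneous norms. Let $\|g\|_\infty\le1$, and let $a$ be the step-$N$ signature of a geodesic for the projection of $g$ to $G^r$. Then $\|a\|\le K_r$, while $a^{-1}g\in G^N_r$ and $\|a^{-1}g\|_\infty\le2K_r$. Proposition \ref{coord} and Lemma \ref{top} give
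\begin{equation}\label{rec}
\|g\|_q\le\|a\|+\|a^{-1}g\|_q\le K_r\,d^{N/(2q)}e^{O(\epsilon_N)}.
\end{equation}
For $q=1$ this implies $K_N\le K_re^{O(N)}$. Since $r\le N/2$, induction gives $K_N=e^{O(N)}$. Hence $K_r=e^{O(\sqrt N)}$, and (\ref{rec}) is the assertion.
\end{proof}

\section{Geodesic Estimates for Rough Paths}

The signature of a rough path is cheaper to realize than a general element of the same box norm. To exploit this, we describe the path by loops inserted at finer and finer scales, and we multiply the size of the loops of generation $j$ by $t^j$.

\begin{theorem}\label{upper}
Let $1\le q\le p<\infty$. For every weak geometric $p$-rough path $\mathbf{x}$,
\begin{equation*}
\|S_N(\mathbf{x})\|_q\le d^{(1/q-1/p)N/2}\,e^{O(\epsilon_N)}\,\|\mathbf{x}\|_{p\var}.
\end{equation*}
\end{theorem}

\begin{proof}
We may assume $\|\mathbf{x}\|_{p\var}=1$. Let $(g_{s,t})$ be as in (\ref{holder}) and put $Q=2^r$. The intervals of generation $j$ are the $Q$-adic intervals of length $Q^{-j}$. For $I=[s,t]$ we write $g_I=g_{s,t}$.

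\step{First} We construct a polynomial family. Let $a_I$ be the step-$N$ signature of a geodesic for the projection of $g_I$ to $G^r$, and let $R_I=a_I^{-1}g_I\in G^N_r$. Since $K_r=e^{O(\sqrt N)}$, there is $A=e^{O(\sqrt N)}$ such that $\|a_I\|$ and $\|g_I\|_\infty$ are at most $AQ^{-j/p}$ in generation $j$. If $I_1,\dots,I_Q$ are the children of $I$, then $g_I=\prod_ia_{I_i}R_{I_i}$. Therefore
\begin{equation*}
R_I=c_I\prod_{i=1}^Qb_i^{-1}R_{I_i}b_i,\qquad c_I=a_I^{-1}a_{I_1}\cdots a_{I_Q}\in G^N_r,\qquad b_i=a_{I_{i+1}}\cdots a_{I_Q}.
\end{equation*}
The numbers $\|c_I\|$, $\|b_i\|$ and $\|R_I\|_\infty$ are at most $\sigma_j:=2AQ^{1-j/p}$.

Choose $J$ with $2^J\ge K_N$. For $t\in\mathbb{C}$ put $R_I(t)=R_I$ in generation $J$, and in earlier generations put
\begin{equation*}
R_I(t)=c_I\prod_{i=1}^Qb_i^{-1}\,\delta_t\big(R_{I_i}(t)\big)\,b_i .
\end{equation*}
Then $R(t):=R_{[0,1]}(t)$ is a polynomial in $t$ with values in the complexification of $G^N_r$. It is real for real $t$, and $S_N(\mathbf{x})=a_{[0,1]}R(1)$.

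\step{Second} Let $0\le t\le t_0:=Q^{1/p-1/q}/4$. Let $\ell_j$ be the maximum of $\|R_I(t)\|_q/\sigma_j$ over generation $j$. Then $\ell_J\le K_N$, and Lemma \ref{norms} gives
\begin{equation*}
\ell_j\le1+2Q^{1/q}\big(2+tQ^{-1/p}\ell_{j+1}\big)\le5Q+\ell_{j+1}/2 .
\end{equation*}
Hence $\ell_0\le10Q+1$, and $\|R(t)\|_q\le e^{O(\sqrt N)}$.

\step{Third} Let $t$ be complex with $|t|\le t_1:=Q^{1/p}/8$, and put $\rho_j=2\sigma_j$. We claim that $|R_I(t)-1|_{\rho_j}\le1$ in generation $j$. For $j=J$ this follows from (\ref{alg}). Assume it for $j+1$. Only levels $k\ge r$ occur in $R_{I_i}(t)-1$, so
\begin{equation*}
\big|\delta_tR_{I_i}(t)-1\big|_{\rho_j}\le\big(|t|Q^{-1/p}\big)^r\le8^{-r}.
\end{equation*}
By (\ref{alg}), $|b_i^{\pm1}|_{\rho_j}\le2$ and $|c_I-1|_{\rho_j}\le2^{1-r}$. Thus
\begin{equation*}
|R_I(t)-1|_{\rho_j}\le(1+2^{1-r})(1+4\cdot8^{-r})^Q-1\le1 .
\end{equation*}
This proves the claim, and shows that $\|R(t)\|_\infty\le\rho_0=e^{O(\sqrt N)}$.

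\step{Fourth} We extrapolate to $t=1$. Fix $r\le n\le N$ and let $f(t)=w_n(R(t))$, a polynomial with coefficients in $L_n$. By Proposition \ref{coord} there is $M=e^{O(\epsilon_N)}$ such that
\begin{equation*}
\nu_q(f(t))\le M\quad(0\le t\le t_0),\qquad|f(t)|\le M^n\quad(|t|\le t_1).
\end{equation*}
Let $k$ be the least integer with $Q^k\ge d^{n^2/2}$. Then
\begin{equation}\label{k}
d^{n/2}\le Q^{k/n}\le2d^{n/2},\qquad k/n=O(\sqrt N).
\end{equation}
Lagrange interpolation at the nodes $\tau_j=jt_0/k$, $0\le j\le k$, gives $f(1)=\sum_j\lambda_jf(\tau_j)+z$, where $z\in L_n$ and
\begin{equation*}
|\lambda_j|\le\frac{(k/t_0)^k}{j!\,(k-j)!}\le\Big(\frac{2e}{t_0}\Big)^k .
\end{equation*}
As $N$ is large, $t_1\ge2$. Hermite's formula for the remainder yields
\begin{equation*}
|z|=\bigg|\frac1{2\pi i}\oint_{|\zeta|=t_1}\prod_{j=0}^k\frac{1-\tau_j}{\zeta-\tau_j}\,\frac{f(\zeta)}{\zeta-1}\,d\zeta\bigg|\le2M^n\Big(\frac2{t_1}\Big)^k .
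\end{equation*}
We estimate the interpolating sum by Lemma \ref{norms} (ii), and the remainder by Lemma \ref{top}:
\begin{equation*}
\nu_q(f(1))\le(k+1)M\big(8e\,Q^{1/q-1/p}\big)^{k/n}+d^{n/(2q)}e^{O(\epsilon_N)}M\big(16\,Q^{-1/p}\big)^{k/n}.
\end{equation*}
By (\ref{k}), both terms are at most $d^{(1/q-1/p)n/2}e^{O(\epsilon_N)}$. The last estimate of Proposition \ref{coord} now bounds $\|R(1)\|_q$. Since $\|a_{[0,1]}\|\le A$, the theorem follows.
\end{proof}

\section{Entropy Estimates and Optimality}

A signature can be stored through a few levels on many subintervals, or through many levels on a few; this trade-off is studied in \cite{FPL}. We use all scales at once, with about the same number of coordinates on each. Call a subset of $(\R^d)^{\otimes N}$ \textit{$\eta$-thin} if it can be covered by at most $e^D$ balls of radius $\eta$.

\begin{lemma}\label{cover}
Let $Q=d^r$ and $J=[N/r]-2$. Let $\rho_0,\dots,\rho_J>0$ satisfy $\rho_j\le\rho_{j-1}\le Q\rho_j$. Consider all multiplicative families $(g_{s,t})$ in $G^N$ such that $\|g_{s,t}\|_\infty\le\rho_j$ whenever $t-s\le Q^{-j}$, for $0\le j\le J$. The set of their top levels $g^N_{0,1}$ is $\eta$-thin, with
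\begin{equation*}
\eta=C^N\rho_0^{N-Jr}\prod_{j=1}^J\rho_j^{\,r}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $k_j=(J+1-j)r$. For $1\le j\le J$, every $Q$-adic interval $I$ of generation $j$ and every word with $1\le|w|<k_j$, consider the number $g_I^w/\rho_j^{|w|}\in[-1,1]$. There are at most $\sum_jQ^jd^{k_j}\le Nd^{N-r}$ such numbers. We sort the families into classes by recording each number to within $d^{-N^2-N}$. The logarithm of the number of classes is at most $CN^3d^{N-r}\le D$.

Let $g$ and $\tilde g$ belong to the same class. In generation $j\geq1$ we then have $|g_I^k-\tilde g_I^k|\le d^{-N^2}\rho_j^k$ for $k<k_j$. Let $E_j$ be the maximum of $|g_I-\tilde g_I|_{2\rho_j}$ over generation $j$. By (\ref{alg}), $E_J\le2$. If $I$ has generation $j-1$ and children $I_i=[t_{i-1},t_i]$, then
\begin{equation*}
g_I-\tilde g_I=\sum_{i=1}^Qg_{t_0,t_{i-1}}\,(g_{I_i}-\tilde g_{I_i})\,\tilde g_{t_i,t_Q}.
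\end{equation*}
The outer factors have $|\cdot|_{2\rho_{j-1}}$-norm at most $2$. Splitting the middle factor at level $k_j$ gives
\begin{equation*}
E_{j-1}\le4Q\big(d^{-N^2}+(\rho_j/\rho_{j-1})^{k_j}E_j\big).
\end{equation*}
Now
\begin{equation*}
\Pi:=\prod_{j=1}^J(\rho_j/\rho_{j-1})^{k_j}=\rho_0^{-Jr}\prod_{j=1}^J\rho_j^{\,r},\qquad\Pi\ge Q^{-rJ(J+1)/2}\ge d^{-N^2}.
\end{equation*}
Therefore $E_0\le(4Q)^J(J+2)\Pi\le C^N\Pi$. Finally $|g^N_{0,1}-\tilde g^N_{0,1}|\le(2\rho_0)^NE_0$.
\end{proof}

\begin{corollary}\label{thin}
(a) The set $\{g^N:g\in G^N,\ \|g\|_q\le M\}$ is $\eta$-thin with
\begin{equation*}
\eta=M^Nd^{-N^2/(2q)}e^{CN^{3/2}}.
\end{equation*}
(b) Let $\lambda\in\R$ and $0\le\theta\le1$. The level-$N$ signatures of the Lipschitz paths of length at most $d^{\lambda N}$ and diameter at most $d^{(\lambda-\theta)N}$ form an $\eta$-thin set with
\begin{equation*}
\eta=d^{(\lambda-1/2-\theta^2/4)N^2}e^{CN^{3/2}}.
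\end{equation*}
\end{corollary}

\begin{proof}
Note that $Jr=N-O(\sqrt N)$, so that $r\sum_{j\le J}jr=N^2/2+O(N^{3/2})$. By (\ref{holder}) we may take $\rho_j=CMQ^{-j/q}$ in Lemma \ref{cover}, and (a) follows.

For (b), consider a path of length at most $\ell$ and diameter at most $\Delta\le\ell$. In its $k$-fold iterated integral, integrate out the first, third, fifth, \dots\ time variables. Each produces an increment of the path. So level $k$ is bounded by $\ell^{[k/2]}\Delta^{k-[k/2]}\le(\ell\Delta)^{k/2}$. Parametrize the given paths at constant speed and apply this to their restrictions. We may then take
\begin{equation*}
\log_d\rho_j=\lambda N-jr-\tfrac12(\theta N-jr)_+ .
\end{equation*}
It remains to use $r\sum_{j=1}^J(\theta N-jr)_+=\theta^2N^2/2+O(N^{3/2})$.
\end{proof}

\begin{theorem}\label{sharp}
Let $1\le q\le p\le\infty$ with $q<\infty$. Then
\begin{equation*}
\sup_{g\in G^N,\ g\ne1}\frac{\|g\|_q}{\|g\|_p}=d^{(1/q-1/p)N/2}\,e^{O(\epsilon_N)}.
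\end{equation*}
In particular, the exponents in Theorems \ref{ballbox} and \ref{upper} are optimal, and (\ref{i1}) holds.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{ballbox} if $p=\infty$, and follows from Theorem \ref{upper} otherwise. For the lower bound, a comparison of volumes shows that the unit ball of $L_N$ is not $\eta$-thin for any $\eta<1/e$. By Corollary \ref{thin} (a), there is $z\in L_N$ with $|z|\le1$ and
\begin{equation*}
\|\exp z\|_q\ge d^{N/(2q)}e^{-C\sqrt N}.
\end{equation*}
On the other hand, $\|\exp z\|_p\le d^{N/(2p)}e^{O(\epsilon_N)}$. This is Lemma \ref{top} with $p$ in place of $q$, and it is trivial for $p=\infty$.
\end{proof}

\begin{remark}
The estimates of \cite{FV08} use Lyons' theorem in the form
\begin{equation*}
\|S_N(\mathbf{x})\|_{1/p\text{-H\"ol}}\le C(p,N)\,\|\mathbf{x}\|_{1/p\text{-H\"ol}},
\end{equation*}
with Carnot--Carath\'eodory norms on both sides. The best constant is $C(p,N)=d^{(1-1/p)N/2}e^{O(\epsilon_N)}$. For the upper bound, apply Theorem \ref{upper} on every subinterval. For the lower bound, reparametrize a nearly extremal path from Theorem \ref{sharp} as in (\ref{holder}). In the box norm, by contrast, the constant is bounded in $N$.
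\end{remark}

\section{Geodesic Approximations of Gaussian Paths}

Let $X$ be a $d$-dimensional fractional Brownian motion on $[0,1]$ with Hurst parameter $H\in(1/4,1)$ and Cameron--Martin space $\mathcal{H}$. We use two of its properties.

\medskip\noindent(G1) For every $p>1/H$, the lifts of the dyadic piecewise linear interpolations of $X$ converge in probability, in $p$-variation, to a geometric $p$-rough path $\mathbf{X}$; see \cite{CQ} and \cite[Chapter 15]{FV10}. By continuity of Lyons' lift, their signatures converge at every level. We write $\mathbf{X}^k$ for level $k$ of the signature of $\mathbf{X}$.

\medskip\noindent(G2) Every smooth $h$ with compact support in $(0,1)$ belongs to $\mathcal{H}$, and
\begin{equation*}
|h|_{\mathcal{H}}^2\le C\int_\R|\hat h(\omega)|^2|\omega|^{2H+1}d\omega .
\end{equation*}
This follows from the spectral representation of $X$ and the Cauchy--Schwarz inequality.

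\medskip
We shall show that $\mathbf{X}^N$ is unlikely to lie in any given thin set. The next lemma controls the small values of a Gaussian polynomial through one coefficient. It involves no loss in the number of variables, which in our application is exponential in $N$.

\begin{lemma}\label{small}
Let $P$ be a real polynomial of degree at most $n$ in independent standard Gaussian variables $\xi_i$. Suppose that, for some vector $b$ of positive integers, $c\,\xi^\alpha$ is the only term of $P$ which maximizes $\langle b,\alpha\rangle$. Then, with a universal constant $C$,
\begin{equation*}
\mathbb{P}\big(|P|\le\varepsilon^n|c|\big)\le C\varepsilon\qquad\text{for all }\varepsilon>0 .
\end{equation*}
\end{lemma}

\begin{proof}
Write $\xi_i=R_i(z_i+z_i^{-1})/2$, with independent Rayleigh variables $R_i$ and uniform points $z_i$ of the unit circle. We argue as for the Mahler measure \cite{Ma}. For $|\zeta|=1$, replacing $z_i$ by $\zeta^{b_i}z_i$ does not change the law of $P$. Since all $b_i$ are positive, the resulting Laurent polynomial in $\zeta$ has leading coefficient $c\prod_i(R_iz_i/2)^{\alpha_i}$. Averaging over $\zeta$ and using Jensen's formula, we obtain
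\begin{equation*}
\mathbb{E}\ln|P|\ge\ln|c|+|\alpha|\,\mathbb{E}\ln(R_1/2)\ge\ln|c|-n ,
\end{equation*}
because $\mathbb{E}\ln(R_1/2)=-0.63\ldots>-1$. Hence $\mathbb{E}|P|^{1/n}\ge|c|^{1/n}/e$. The Carbery--Wright inequality \cite[Theorem 8, with $q=1$]{CW} states that
\begin{equation*}
\mathbb{E}\big[|P|^{1/n}\big]\;\mathbb{P}(|P|\le a^n)\le Ca\qquad(a>0),
\end{equation*}
with $C$ universal. Take $a=\varepsilon|c|^{1/n}$.
\end{proof}

\medskip
Choose $D$ words of length $N$ such that the corresponding coordinate projection $\pr:(\R^d)^{\otimes N}\to\R^D$ is bijective on $L_N$.

\begin{proposition}\label{anti}
For every Borel set $B\subset\R^D$,
\begin{equation*}
\mathbb{P}\big(\pr\mathbf{X}^N\in B\big)\le CN^{-2}+\operatorname{vol}(B)\,\big(d^{HN^2/2}e^{CN^{3/2}}\big)^D .
\end{equation*}
\end{proposition}

\begin{proof}
We single out finitely many Gaussian directions, arranged along a tree, and bound a Jacobian determinant in these directions from below.

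\step{First} We construct a family of paths. Let $\mathcal{V}$ be the set of words of length at most $r$, including the empty word. Put $Q=\#\mathcal{V}\le2d^r$ and $J=\lceil(N-2)/r\rceil$. Consider the following rooted tree. A vertex of generation $j<J$ has one child for each label $v\in\mathcal{V}$. A vertex of generation $J$ has one child, a leaf, for each pair $k<l$ of letters.

A vertex $\mathfrak{v}$ with label $v\in\mathcal{V}$ carries $|v|$ real variables and the element
\begin{equation*}
x_{\mathfrak{v}}=\exp(u_{\mathfrak{v},1}e_{v_1})\cdots\exp(u_{\mathfrak{v},|v|}e_{v_{|v|}}).
\end{equation*}
For the root, $x_{\mathfrak{v}}=1$. A leaf $\lambda$ with label $(k,l)$ carries two variables and the element
\begin{equation*}
W_\lambda=\exp(u_\lambda e_k)\exp(u'_\lambda e_l)\exp(-u_\lambda e_k)\exp(-u'_\lambda e_l).
\end{equation*}
For every other vertex put $W_{\mathfrak{v}}=x_{\mathfrak{v}}(\prod_{\mathfrak{c}}W_{\mathfrak{c}})x_{\mathfrak{v}}^{-1}$, the product being over its children in a fixed order. Let $W=W(u)\in G^N$ be the element of the root. The \textit{weight} of a variable is the generation of its vertex. The weight of a monomial is the sum of the weights of its factors.

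We realize $W$ by a smooth path. Give each vertex of generation $j$ a time interval of length $\tau_j=(3Q)^{-j}$, and place the intervals of its children consecutively in the middle third. Traverse the segments of $x_{\mathfrak{v}}$ in the first third and those of $x_{\mathfrak{v}}^{-1}$ in the last third. A leaf traverses its four segments within its own interval. Each segment of generation $j$ is run in a time slot of length $\tau_j/(3r)$, using a fixed smooth profile which is constant near both ends.

The resulting path $h$ is linear in the variables, has compact support in $(0,1)$, and satisfies $S_N(h)=W(u)$. Every variable occurs in two opposite segments. Hence the contribution $h_j$ of generation $j$ vanishes outside the intervals of that generation, and
\begin{equation*}
|h_j|^2_{L^2}\le r\tau_j\sum u^2,\qquad|\ddot h_j|^2_{L^2}\le C(r/\tau_j)^3\sum u^2,
\end{equation*}
with sums over the variables of weight $j$. By (G2) and the inequality $|\omega|^{2H+1}\le\tau_j^{-2H-1}(1+\tau_j^4\omega^4)$, we get $|h_j|^2_{\mathcal{H}}\le Cr^3\tau_j^{-2H}\sum u^2$. Now substitute
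\begin{equation*}
u=a_j\,\xi_u,\qquad a_j=N^{-2}\tau_j^H,
\end{equation*}
for each variable $u$ of weight $j$. We write $u=a\xi$ for this substitution and $h(\xi)$ for the path. Then
\begin{equation}\label{bessel}
|h(\xi)|^2_{\mathcal{H}}\le C(J+1)r^3N^{-4}|\xi|^2\le|\xi|^2 .
\end{equation}

\step{Second} We find a monomial of low weight in a Jacobian of $W$. Set $u_\lambda=0$ for all leaves, and set every other variable of weight $j$ equal to $s^j$. Then $W_{\mathfrak{v}}=1$ for all vertices. Let $\lambda$ be a leaf with label $(k,l)$ and ancestors $\mathfrak{v}_1,\dots,\mathfrak{v}_J$ in generations $1,\dots,J$. At the chosen point,
\begin{equation*}
\frac{\partial W}{\partial u_\lambda}=\Ad(x_{\mathfrak{v}_1}\cdots x_{\mathfrak{v}_J})\,y_{kl},\qquad y_{kl}=e_k-\Ad\big(\exp(s^{J+1}e_l)\big)e_k .
\end{equation*}
The lowest term of $y_{kl}$ is $s^{J+1}[e_k,e_l]$.

Let $w$ be a word of length $N-2$. Cut it into $J$ consecutive blocks, all of length $r$ except possibly the last, and let $j(i)$ be the block containing position $i$. Expanding the product
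\begin{equation*}
\prod_{i=1}^{N-2}\Big(\Ad\big(\exp(s^{j(i)}e_{w_i})\big)-1\Big)\,y_{kl}
\end{equation*}
gives an integer combination of the derivatives $\partial W/\partial u_\lambda$, with coefficients independent of $s$. Its level $N$ is exactly $s^\sigma\ad_w[e_k,e_l]$, where
\begin{equation}\label{sigma}
\sigma=J+1+\sum_ij(i)\le\frac{N^2}{2r}+O(N).
\end{equation}
The elements $\ad_w[e_k,e_l]$ span $L_N$. Let $\mathcal{J}(s)$ be the matrix with columns $\partial(\pr W^N)/\partial u_\lambda$, one for each leaf. We have shown that $\mathcal{J}(s)\mathcal{B}=s^\sigma I_D$ for some constant matrix $\mathcal{B}$. By the Cauchy--Binet formula, some $D\times D$ minor of $\mathcal{J}(s)$ has a non-zero coefficient at $s^{\sigma D}$. Let $\Lambda$ be the corresponding set of leaves, and define a polynomial in all the variables by
\begin{equation*}
P_0(u)=\det\big(\partial(\pr W^N)/\partial u_\lambda\big)_{\lambda\in\Lambda}.
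\end{equation*}
Then $P_0$ contains a monomial of weight $\sigma D$. It is homogeneous of degree $(N-1)D$. Its coefficients lie in $(N!)^{-D}\mathbb{Z}$, because those of $N!\,W^N$ are integers.

\step{Third} We add the rest of the process. Let $\xi$ be a standard Gaussian vector. By (\ref{bessel}), the covariance of $h(\xi)$ is dominated by that of $X$. So we may assume that $X=X'+h(\xi)$, with $X'$ a continuous Gaussian process independent of $\xi$.

Fix $X'$. The level-$N$ signature of a dyadic interpolation of $X'+h(\xi)$ is a polynomial in $\xi$ of degree at most $N$. Its homogeneous part of degree $N$ is the level-$N$ signature of the interpolation of $h(\xi)$. By (G1) and Fubini's theorem, for almost every $X'$ these polynomials converge for almost every $\xi$, along a fixed subsequence. They then converge coefficientwise. Thus $\pr\mathbf{X}^N=Z(\xi)$ almost surely, where $Z$ is a polynomial map of degree at most $N$, depending on $X'$, whose part of degree $N$ is $\pr W^N(a\xi)$.

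Let $P$ be the Jacobian determinant of $Z$ with respect to the $D$ variables $\xi_{u_\lambda}$, $\lambda\in\Lambda$. Its part of highest degree is $a_{J+1}^DP_0(a\xi)$, whatever $X'$ may be. Number the variables, let $j_i$ be the weight of the $i$-th among the $m$ variables, and put $b_i=\Omega^{m+2}-j_i\Omega^{m+1}+\Omega^i$ for a large integer $\Omega$. Then $\langle b,\alpha\rangle$ ranks the monomials of $P$ first by degree, next by smallness of weight, and then lexicographically. Its unique maximizer $c\,\xi^\alpha$ comes from a monomial of $P_0$ of weight at most $\sigma D$. Therefore, by (\ref{sigma}) and $3Q\le6d^r$,
\begin{equation*}
|c|\ge\Big(\frac{N^{-2N}}{N!}\,(3Q)^{-H(\sigma+J+1)}\Big)^D\ge\big(d^{-HN^2/2}e^{-CN^{3/2}}\big)^D .
\end{equation*}
Let $\mu=N^{-2ND}|c|$. Lemma \ref{small} with $n=ND$ gives $\mathbb{P}(|P|\le\mu\mid X')\le CN^{-2}$.

\step{Fourth} Condition on $X'$ and on all coordinates of $\xi$ other than the $D$ chosen ones. These have joint density at most $1$, and $Z$ is a polynomial map $\R^D\to\R^D$ of degree at most $N$. By B\'ezout's theorem, each point has at most $N^D$ preimages at which $P\ne0$. The area formula gives
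\begin{equation*}
\mathbb{P}\big(Z\in B,\ |P|>\mu\big)\le\mu^{-1}N^D\operatorname{vol}(B).
\end{equation*}
Together with the third step this proves the proposition.
\end{proof}

\begin{corollary}\label{avoid}
There is a constant $C_{\ref{avoid}}$ with the following property. Put
\begin{equation*}
\eta_N=d^{-HN^2/2}\exp\big(-C_{\ref{avoid}}N^{3/2}\big).
\end{equation*}
If $\mathcal{A}_N\subset(\R^d)^{\otimes N}$ are deterministic $\eta_N$-thin sets, then almost surely $\mathbf{X}^N\notin\mathcal{A}_N$ for all large $N$.
\end{corollary}

\begin{proof}
The set $\pr\mathcal{A}_N$ lies in a union of cubes of total volume at most $(2e\eta_N)^D$. If $C_{\ref{avoid}}$ is large, Proposition \ref{anti} bounds the probability that $\pr\mathbf{X}^N$ lies in this union by $CN^{-2}+2^{-D}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{theorem}\label{fbm}
Let $H\in(1/4,1)$ and $1\le q\le1/H$. Almost surely,
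\begin{equation*}
\lim_{N\to\infty}\frac1N\ln\|S_N(\mathbf{X})\|_q=\frac12\Big(\frac1q-H\Big)\ln d .
\end{equation*}
In particular (\ref{i2}) holds, and the shortest path with the step-$N$ Stratonovich signature of Brownian motion has length $d^{N/4+o(N)}$.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem \ref{upper} along a sequence $p\downarrow1/H$. For the lower bound, let $M=d^{(1/q-H)N/2}e^{-C\sqrt N}$ with $C$ large. By Corollary \ref{thin} (a), the set $\{g^N:\|g\|_q\le M\}$ is $\eta_N$-thin. By Corollary \ref{avoid}, almost surely $\|S_N(\mathbf{X})\|_q>M$ for all large $N$.
\end{proof}

\section{Instability of the Geodesic Scheme}

We now compare the two schemes on the linear equations
\begin{equation}\label{lin}
dy=\sum_{i=1}^dA_iy\,dx^i,\qquad|A_i|\le1,\quad|y_0|\le1,
\end{equation}
in Euclidean spaces of arbitrary finite dimension, where $|A_i|$ is the operator norm. For a Lipschitz or rough driver $x$, the value $y_1$ is the sum of the series $\sum_wA_{w_k}\cdots A_{w_1}y_0\,S(x)^w$, where $S(x)$ is the full signature. The step-$N$ Euler scheme is its partial sum over $|w|\le N$. The terms of level $k$ contribute at most $d^{k/2}|S(x)^k|$. By Theorem \ref{lyons}, the error of the Euler scheme for $\mathbf{X}$ is at most
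\begin{equation*}
\sum_{k>N}\big(C\|\mathbf{X}\|_{p\var}\big)^k\big/\Gamma(1+k/p)\qquad(p>1/H).
\end{equation*}
This tends to zero faster than exponentially, uniformly over (\ref{lin}). For a Lipschitz driver the geodesic scheme converges as well, since the geodesics are no longer than the driver.

For a Lipschitz path $\gamma$, let $\operatorname{Err}(\gamma)$ be the supremum, over all equations (\ref{lin}), of the distance at time $1$ between the solutions driven by $\gamma$ and by $\mathbf{X}$.

\begin{theorem}\label{unstable}
Let $H\in(1/4,1)$ and $\kappa=(1-H)/2$. Almost surely the following holds. Let $\gamma_N$ be any Lipschitz paths with $S_N(\gamma_N)=S_N(\mathbf{X})$ and length at most $d^{\kappa N+o(N)}$, for example geodesics. Then
\begin{equation*}
\diam\gamma_N=d^{\kappa N+o(N)}\qquad\text{and}\qquad\operatorname{Err}(\gamma_N)=\exp\big(d^{\kappa N+o(N)}\big).
\end{equation*}
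\end{theorem}

\begin{proof}
Let $\mathcal{E}(\gamma)$ be the supremum of $|y_1|$ over all equations (\ref{lin}) driven by $\gamma$. It differs from $\operatorname{Err}(\gamma)$ by at most $\sum_kd^{k/2}|\mathbf{X}^k|<\infty$. It is at most $\exp(\sqrt d\,\ell)$ if $\gamma$ has length $\ell$. So both upper bounds are clear, and we need lower bounds for $\diam\gamma_N$ and $\mathcal{E}(\gamma_N)$.

\step{First} Fix a rational $\theta\in(0,\kappa/2)$ and put $\lambda=\kappa+\theta^2/8$. Then $\lambda-1/2-\theta^2/4=-H/2-\theta^2/8$. So the closed $d^{-N^2}$-neighbourhood of the set in Corollary \ref{thin} (b) is $\eta_N$-thin for large $N$. By Corollary \ref{avoid}, almost surely, for all large $N$:

\medskip\noindent($*$) no Lipschitz path of length at most $d^{\lambda N}$ and diameter at most $d^{(\lambda-\theta)N}$ has its level-$N$ signature within distance $d^{-N^2}$ of $\mathbf{X}^N$.

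\medskip\noindent For large $N$ the length of $\gamma_N$ is at most $d^{\lambda N}$. Hence $\diam\gamma_N>d^{(\lambda-\theta)N}$.

\step{Second} We fold $\gamma=\gamma_N$ into a small cube. Assume $\gamma_0=0$, so that $\gamma_1=X_1$. Let $m$ be the least odd integer above $d^{(\lambda-2\theta)N}$. Compose the sine with a Taylor polynomial of the arcsine:
\begin{equation*}
\psi(x)=\sum_{2k+1\le m}\binom{2k}{k}\frac{(\sin x)^{2k+1}}{4^k(2k+1)} .
\end{equation*}
On the real line $|\psi|\le\pi/2$ and $|\psi'|\le1$. Near the origin $\psi'(x)=1+O(x^{m+1})$. Moreover $\psi'(x)=\sum_{|k|\le m}c_ke^{ikx}$ with $|c_k|\le1$. For a word $w$ of length $N$, define the entire function
\begin{equation*}
f_w(\zeta)=\int_{0<t_1<\dots<t_N<1}\prod_{j=1}^N\psi'\big(\zeta\gamma^{w_j}_{t_j}\big)\,d\gamma^{w_j}_{t_j}.
\end{equation*}
Then $f_w(0)$ is the coefficient $\mathbf{X}^w$, and $f_w-f_w(0)$ vanishes to order at least $m$ at the origin. For real $\zeta>0$, the numbers $f_w(\zeta)$ form the level-$N$ signature of the path $\gamma^{\zeta}$ with components $\zeta^{-1}\psi(\zeta\gamma^i)$. This path is no longer than $\gamma$, and its diameter is at most $\pi\sqrt d/\zeta$.

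\step{Third} We bound $f_w$ by $\mathcal{E}(\gamma)$. For complex $\omega_1,\dots,\omega_N$ let
\begin{equation*}
U^k_t=\int_{0<t_1<\dots<t_k<t}\prod_{j=1}^k\exp\big(i\omega_j\gamma^{w_j}_{t_j}\big)\,d\gamma^{w_j}_{t_j},\qquad
y^k_t=2^{-k}U^k_t\exp\Big(-i\sum_{j\le k}\omega_j\gamma^{w_j}_t\Big).
\end{equation*}
Then $y^0\equiv1$, and for $1\le k\le N$ we have $y^k_0=0$ and
\begin{equation*}
dy^k=\tfrac12\,y^{k-1}d\gamma^{w_k}-i\,y^k\sum_{j\le k}\omega_j\,d\gamma^{w_j}.
\end{equation*}
If all $|\omega_j|\le1/(2N)$, this is an equation of the form (\ref{lin}) in $\mathbb{C}^{N+1}=\R^{2N+2}$. Hence $|U^N_1|\le2^Ne^{|X_1|}\mathcal{E}(\gamma)$. Now $f_w(\zeta)$ is a combination of at most $(3m)^N$ integrals $U^N_1$, with frequencies $\omega_j=k_j\zeta$, $|k_j|\le m$, and coefficients of modulus at most $1$. Therefore
\begin{equation*}
|f_w(\zeta)|\le(6m)^Ne^{|X_1|}\mathcal{E}(\gamma)\qquad\text{for }|\zeta|\le1/(2Nm).
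\end{equation*}
Suppose that $\mathcal{E}(\gamma)\le e^m$, and take $\zeta=e^{-2}/(2Nm)$. The Schwarz lemma gives
\begin{equation*}
|f_w(\zeta)-\mathbf{X}^w|\le2(6m)^Ne^{|X_1|-m}.
\end{equation*}
As $m$ grows exponentially in $N$, this is at most $d^{-N^2-N}$ for large $N$. Also $\diam\gamma^\zeta\le CNm\le d^{(\lambda-\theta)N}$. The path $\gamma^\zeta$ then contradicts ($*$). Thus $\ln\mathcal{E}(\gamma_N)>d^{(\lambda-2\theta)N}$ for all large $N$. Letting $\theta\to0$ through the rationals completes the proof.
\end{proof}

\begin{remark}
Equations of dimension $2N+2$ suffice for the lower bound. In infinite dimension a single equation suffices. Consider $dy=2\sqrt d\,y\otimes dx$, $y_0=1$, in the Hilbert sum of the spaces $(\R^d)^{\otimes k}$. Its solution driven by $\gamma$ satisfies $|y_1|^2=\sum_k(4d)^k|S(\gamma)^k|^2$, so $\mathcal{E}(\gamma)\le2|y_1|$ by the Cauchy--Schwarz inequality. For this equation the Euler approximations converge and the geodesic approximations diverge. We do not know whether divergence also occurs for a fixed equation in finite dimension.
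\end{remark}

\begin{remark}
By self-similarity, Theorems \ref{fbm} and \ref{unstable} hold with the same exponents on any fixed time interval, however short; a fixed dilation of the driver affects only the constants in the proofs. There is no conflict with \cite{FV08}, where $N$ is fixed and the interval shrinks. Our error terms are too large to give information about small values of $N$.
\end{remark}

\begin{remark}
Only (G1) and (G2) were used. Theorems \ref{fbm} and \ref{unstable} therefore hold for every continuous centred Gaussian process started at the origin which has these two properties. Neither independent components nor stationary increments are needed.
\end{remark}

\end{document}
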